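\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline\eps}
\newcommand{\teps}{\widetilde\eps}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}

\title{An elementary proof of adaptation\\ for Gaussian location-scale mixture priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Jonge and van Zanten on kernel mixture
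priors with Gaussian weights, random grid size and random bandwidth. Taylor's formula
shows that such a mixture is, with high probability, close to a finite set of functions
that does not depend on the grid size. This one estimate supplies the sieve and, by the
pigeonhole principle, the prior mass bound. All kernels, dimensions and logarithmic
factors of the original theorem are covered, and for kernels of finite smoothness the
rate is improved.
\end{abstract}

\section{Introduction}

A convenient way to put a prior on a function of $d$ variables is to place rescaled copies
of a kernel at the points of a grid and add them up with independent Gaussian weights. De
Jonge and van Zanten \cite{dJvZ} showed that this leads to adaptive procedures when the grid
size and the bandwidth are random. For an analytic kernel and a truth of any H\"older
regularity $\alpha$, the posterior contracts at the rate $n^{-\alpha/(d+2\alpha)}$ times a
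power of $\log n$. Their statistical conclusions all come from one theorem about the prior,
Theorem~2.2 of \cite{dJvZ}. It verifies the entropy, remaining mass and prior mass
conditions of the general theory of contraction rates \cite{GGvdV,GvdV}.

The proof in \cite{dJvZ} rests on the theory of Gaussian process priors developed in
\cite{vdVvZ,vdVvZRKHS,vdVvZ09}. It identifies a reproducing kernel Hilbert space, embeds
its unit ball in a H\"older or analytic class, and invokes entropy bounds for these classes.
Entropy is converted into small ball probabilities by the results of Kuelbs and Li
\cite{KL} and Li and Linde \cite{LL}, and small ball probabilities into sieves by the
Borell--Sudakov inequality. The truth is approximated by means of a recursion in the
moments of the kernel.

We know of no other proof of the theorem. Later work on mixture priors in regression, such as
\cite{NB,NR}, concerns different mixing measures. For finite random series, Shen and Ghosal
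\cite{SG} have an elementary argument in which the sieve is obtained by bounding the number
of terms. This needs exponential tails for that number, which the hypotheses of \cite{dJvZ}
exclude. The estimates therefore have to be uniform in the grid size.

The proof given here uses none of the results listed in the second paragraph. It reverses
the order of the original argument, by constructing the sieve first and reading off the
small ball probability from it. All translates of the rescaled kernel are close to one
finite-dimensional space of piecewise polynomials. The variance of a Gaussian sum of the
errors does not grow with the number of terms, so the mixture is close to that space too, and
hence to a finite set $F$. A neighborhood of $F$ is the sieve. Moreover, some point of $F$
must attract probability of order at least $1/\#F$, and symmetry moves this mass to the
origin. Analytic and finitely smooth kernels are handled together, by different choices of
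the polynomial degree.

The individual devices are not new. Piecewise Taylor approximation underlies the entropy
bounds of Kolmogorov and Tihomirov \cite{KT}, and we use it with the classical moment form
of dyadic chaining (cf.\ \cite[Chapter~11]{LT}). That a good finite approximation forces a
large small ball probability is known from the theory of quantization \cite{DFMS,GLP}. The
comparison of two independent copies that we use for this appears, for instance, in the
proof of Corollary~4.4 of \cite{DL}. The shift inequality for symmetric sets is standard (cf.\
\cite{vdVvZRKHS}). Correcting the truth before convolving it with the kernel is an idea of
Rousseau \cite{Rou}, and we use an iterated correction as in \cite{KRvdV}, known in kernel
smoothing as repeated ``twicing'' \cite{SM}. Conditioning on the grid size and the
bandwidth, and discretizing the convolution on a fine grid, follow \cite{dJvZ}. What is
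needed of these devices is proved below. Our contribution is to combine them so that a single
estimate, Lemma~\ref{lem:net}, yields all three conditions.

Section~\ref{sec:general} contains the statement of the theorem, and
Section~\ref{sec:stat} recalls its statistical consequences. The proof occupies
Section~\ref{sec:proof}. The Appendix contains the proof of a convolution lemma and an
example concerning a constant in the statement.

\subsection{Notation}

\begin{itemize}
\item $|x|$: maximum norm of $x\in\RR^d$. The Euclidean norm of a vector $z$ is $|z|_2$.
\item $\|f\|_\infty$: supremum of $|f|$ over the domain of $f$, and
$\dist(f,F)=\inf_{h\in F}\|f-h\|_\infty$.
\item $N(\eps,B,\|\cdot\|_\infty)$: least number of balls of radius $\eps$ that cover $B$.
\item $C^\alpha(X)$: functions on $X$ whose partial derivatives of order at most
$\beta=\lceil\alpha\rceil-1$ are bounded, those of order $\beta$ being uniformly H\"older
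with exponent $\alpha-\beta$.
\item $p_\sigma(x)=\sigma^{-d}p(x/\sigma)$, and $*$ is convolution.
\item $\lesssim$: inequality up to a constant that may depend on the fixed data in
Theorem~\ref{thm:main}, but not on $n$ or on the parameters $m,\sigma,R,\eps,t$ used below.
\end{itemize}

\section{Main results}

\subsection{The general theorem for Gaussian mixtures}\label{sec:general}

Let the grid size $M\in\NN$, the bandwidth $\Sigma>0$ and the standard normal variables
$Z_k$, $k\in\NN^d$, be independent. The prior is the law of
\begin{equation}\label{eq:W}
W(x)=M^{-d/2}\sum_{k\in\{1,\dots,M\}^d}Z_k\,p_\Sigma(x-k/M),\qquad x\in[0,1]^d,
\end{equation}
where the kernel $p$ belongs to one of the following classes from \cite{dJvZ}.

\begin{df}
Let $d/2<\gamma\le\infty$. The class $\PPP_\gamma$ consists of the integrable, uniformly
Lipschitz functions $p:\RR^d\to\RR$ with $\int p=1$ and finite moments of all orders such that
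\begin{itemize}
\item if $\gamma<\infty$, then $p\in C^\gamma(\RR^d)$;
\item if $\gamma=\infty$, then $p$ has a bounded analytic extension to
$S=\{z\in\CC^d:\max_j|\Im z_j|\le1\}$.
\end{itemize}
\end{df}

Let $\XX=[a,b]^d$ with $0<a<b<1$. Put $\delta_\gamma=d/(2\gamma-d)$ and
$d_\gamma=2(d+\gamma)\delta_\gamma$ for $\gamma<\infty$, and $d_\infty=d$. In all cases
$d_\gamma\ge d$.

\begin{theorem}\label{thm:main}
Let $p\in\PPP_\gamma$, and let $\PP(M=m)\ge C_0m^{-s}$ for all $m$, where $C_0>0$ and $s>1$.
Assume that $\Sigma$ has a density $g$ such that, for all small $\sigma$,
\begin{equation}\label{eq:g}
D_1\sigma^{-q}e^{-D_2\sigma^{-d_\gamma}\log^r(1/\sigma)}\le g(\sigma)\le
D_3\sigma^{-q}e^{-D_4\sigma^{-d_\gamma}\log^r(1/\sigma)},
\end{equation}
where $D_1,\dots,D_4>0$ and $q,r\ge0$. Let $\alpha>0$ and $w_0\in C^\alpha(\XX)$. Define
\begin{align*}
\eps_n&=n^{-\alpha/(d_\gamma+2\alpha(1+\delta_\gamma))},
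&\beps_n&=\eps_n^{(1-d\delta_\gamma/(2\gamma))/(1+d/(2\gamma))}
&&\text{if }\gamma<\infty,\\
\eps_n&=n^{-\alpha/(d+2\alpha)}(\log n)^{(r\vee(1+d))/(2+d/\alpha)},
&\beps_n&=\eps_n(\log n)^{(1+d-r)_+/2}
&&\text{if }\gamma=\infty.
\end{align*}
Then there is a constant $K\ge1$, equal to $1$ if $\gamma<\infty$, with the following
property. For every $C>1$ there are Borel sets $B_n\subset C([0,1]^d)$ and a constant $D$
such that, for all large $n$,
\begin{align}
\log N(\beps_n,B_n,\|\cdot\|_\infty)&\le Dn\beps_n^2,\label{eq:entropy}\\
\PP(W\notin B_n)&\le e^{-Cn\eps_n^2},\label{eq:rest}\\
\PP\Bigl(\sup_{x\in\XX}|W(x)-w_0(x)|\le\eps_n\Bigr)&\ge e^{-Kn\eps_n^2}.\label{eq:mass}
\end{align}
If $\gamma<\infty$, then \eqref{eq:entropy} also holds with $\beps_n$ replaced by the smaller
quantity $\teps_n=(\eps_n^2\log n)^{\gamma/(2\gamma+d)}$.
\end{theorem}

Except for its last sentence, this is Theorem~2.2 of \cite{dJvZ} with one constant made
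explicit. Since $C$ is arbitrary, replacing $\eps_n$ by $\sqrt K\eps_n$ in \eqref{eq:rest}
and \eqref{eq:mass} gives the three inequalities exactly as displayed there. Such a multiple
of $\eps_n$ is also what the original proof produces (it is the factor $M_1$ in
Section~3.2.1 of \cite{dJvZ}), although it is suppressed in the printed statement. For
$\gamma=\infty$ it cannot be avoided: the Appendix shows that \eqref{eq:mass} may be false
with $K=1$.

The last sentence of the theorem is a by-product of the proof. For $\gamma<\infty$, the
sequence $\beps_n$ tends to zero only if $\gamma>(1+\sqrt5)d/4$, whereas $\teps_n$ does so
for every $\gamma>d/2$.

\subsection{Consequences for specific statistical settings}\label{sec:stat}

Section~2.2 of \cite{dJvZ} treats fixed design regression with Gaussian errors and prior $W$,
density estimation with prior $e^W/\int_\XX e^W$, and classification with prior $\Psi(W)$ for
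a logistic or probit link $\Psi$. In each case contraction at the rate $\beps_n$ is deduced
from the general results of \cite{GGvdV,GvdV,vdVvZ}, and the law of $W$ enters only through
\eqref{eq:entropy}--\eqref{eq:mass}. Those deductions apply unchanged and we do not repeat
them. For $\gamma<\infty$ they can now be made with $\teps_n$ in place of $\beps_n$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $m\in\NN$ and $\sigma>0$, let $k$ range over $\{1,\dots,m\}^d$ and define on $[0,1]^d$
\[
\phi_k(x)=p_\sigma(x-k/m),\qquad h_z=m^{-d/2}\sum_k z_k\phi_k\quad(z\in\RR^{m^d}).
\]
Given $M=m$ and $\Sigma=\sigma$, the process $W$ is distributed as $W^{m,\sigma}=h_Z$, where
$Z=(Z_k)$ is a standard normal vector.

Besides calculus and Cauchy's estimate, we use three textbook facts. A standard normal
variable has $L^t$-norm at most $\sqrt t$ for $t\in\NN$. A ball of radius $L$ in a normed
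space of dimension $j$ has an $\eps$-net of at most $(1+2L/\eps)^j$ points, by comparison of
volumes. Finally, every function in $C^\alpha(\XX)$ is the restriction of a function in
$C^\alpha(\RR^d)$ \cite[Chapter~VI]{Stein}.

\subsection{Properties of $W^{m,\sigma}$}

We begin by putting the two kinds of smoothness in a common form.

\begin{lem}\label{lem:taylor}
There is a constant $A\ge1$ that bounds both $|p|$ and the Lipschitz constant of $p$ and has
the following property. Let $\kappa=\gamma$ if $\gamma<\infty$, and let $\kappa\in\NN$ be
arbitrary if $\gamma=\infty$. Then the Taylor polynomial $T_y$ of $p$ at $y$ of degree
$\lceil\kappa\rceil-1$ satisfies
\[
|p(x)-T_y(x)|\le A|x-y|^\kappa,\qquad x,y\in\RR^d.
\]
\end{lem}

\begin{proof}
For $\gamma<\infty$ this is Taylor's theorem. For $\gamma=\infty$ and $x\ne y$, the function
$\zeta\mapsto p(y+\zeta(x-y)/|x-y|)$ is analytic on $|\Im\zeta|<1$ and bounded there by
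$\sup_S|p|$. By Cauchy's estimate, its $\kappa$th derivative is at most $\kappa!\sup_S|p|$ in
absolute value on the real line. Apply Taylor's theorem to it on $[0,|x-y|]$.
\end{proof}

The next lemma is the main estimate. Write
\[
H(R,\eps,t)=
\begin{cases}
\bigl(\sqrt t\,R^{-d-\gamma}/\eps\bigr)^{d/\gamma}\log n,&\gamma<\infty,\\[2pt]
R^{-d}\log^{1+d}n,&\gamma=\infty.
\end{cases}
\]

\begin{lem}\label{lem:net}
The following holds for all large $n$. For all $R,\eps\in[1/n,1]$ and all integers
$t\in[\log^2n,n]$ there is a finite set $F$ of bounded functions on $[0,1]^d$ with
$\log\#F\lesssim H(R,\eps,t)$ and
\[
\PP\bigl(\dist(W^{m,\sigma},F)>\eps\bigr)\le2e^{-t}
\qquad\text{for all }m\in\NN\text{ and }\sigma\ge R.
\]
\end{lem}

\begin{proof}
We first approximate the individual kernels. Put $\eta=\eps/(2^{d+2}e\sqrt t)$. Take
$\kappa=\gamma$ if $\gamma<\infty$ and $\kappa=\lceil\log n\rceil$ if $\gamma=\infty$.
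Partition $[0,1]^d$ into $\ell^d$ cubes of side $1/\ell$, where
\[
\ell=\bigl\lceil R^{-1}(AR^{-d}/\eta)^{1/\kappa}\bigr\rceil .
\]
Let $V$ be the space of functions that are a polynomial of degree less than $\kappa$ on each
cube. For $\sigma\ge R$, Lemma~\ref{lem:taylor} gives $v_k\in V$ with
\[
\|\phi_k-v_k\|_\infty\le A\sigma^{-d}(\ell\sigma)^{-\kappa}\le\eta .
\]
We have $\dim V\le(\lceil\kappa\rceil\ell)^d$. If $\gamma<\infty$, this is
$\lesssim(\sqrt t\,R^{-d-\gamma}/\eps)^{d/\gamma}$. If $\gamma=\infty$, then
$AR^{-d}/\eta\lesssim n^{d+2}$, so $\ell\lesssim1/R$ and $\dim V\lesssim R^{-d}\log^dn$. In
both cases
\begin{equation}\label{eq:dim}
\dim V\cdot\log n\lesssim H(R,\eps,t).
\end{equation}

Next we pass to Gaussian sums. Consider the nested partitions of $[0,1]^d$ into $2^{jd}$ dyadic
cubes of side $2^{-j}$, and let $\pi_j$ send each cube of level $j$ to its lower corner.
Suppose that functions $\psi_k$ are bounded by $\theta$ and constant on the cubes of level $j$.
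On each such cube, $m^{-d/2}\sum_kZ_k\psi_k$ is a centered normal variable of variance at most
$\theta^2$. Bounding a maximum by a sum, we get
\begin{equation}\label{eq:max}
\Bigl(\EE\Bigl\|m^{-d/2}\sum_kZ_k\psi_k\Bigr\|_\infty^t\Bigr)^{1/t}\le2^{jd/t}\sqrt t\,\theta .
\end{equation}
Let $Y=m^{-d/2}\sum_kZ_k\,v_k\circ\pi_t$. The $\phi_k$ and their Lipschitz constants are
bounded by $\Lambda=An^{d+1}$. In the decomposition
\[
\phi_k-v_k\circ\pi_t=(\phi_k-v_k)\circ\pi_t+\sum_{j>t}(\phi_k\circ\pi_j-\phi_k\circ\pi_{j-1}),
\]
the first term is therefore a step function of level $t$ bounded by $\eta$, and the term with
index $j$ is a step function of level $j$ bounded by $\Lambda2^{-j}$. For large $n$ we have
$t\ge2d$ and, because $t\ge\log^2n$ and $1/\eta\lesssim n^{3/2}$, also
$\Lambda\sum_{j>t}2^{-j/2}\le\eta$. By \eqref{eq:max} and Minkowski's inequality,
\begin{align*}
\bigl(\EE\|W^{m,\sigma}-Y\|_\infty^t\bigr)^{1/t}
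&\le\sqrt t\Bigl(2^d\eta+\Lambda\sum_{j>t}2^{-j/2}\Bigr)\le\frac{\eps}{2e},\\
\bigl(\EE\|Y\|_\infty^t\bigr)^{1/t}&\le2^d\sqrt t\,(\Lambda+\eta)\le\frac{n^{d+2}}{e}.
\end{align*}
By Markov's inequality, $\|W^{m,\sigma}-Y\|_\infty\le\eps/2$ and $\|Y\|_\infty\le n^{d+2}$
outside an event of probability at most $2e^{-t}$.

Now $Y$ lies in the space $\{v\circ\pi_t:v\in V\}$, which does not depend on $m$ or $\sigma$.
Let $F$ be an $\eps/2$-net of the ball of radius $n^{d+2}$ in this space, with
$\#F\le(1+4n^{d+3})^{\dim V}$. The bound on $\log\#F$ follows from \eqref{eq:dim}.
\end{proof}

A finite set of this kind gives a lower bound for the probability of a ball around any $h_z$.

\begin{lem}\label{lem:ball}
If $F$ is finite and $\PP(\dist(W^{m,\sigma},F)\le\eps)\ge1/2$, then for every $z\in\RR^{m^d}$
\[
\PP\bigl(\|W^{m,\sigma}-h_z\|_\infty\le2\eps\bigr)\ge e^{-|z|_2^2/2}\,(2\#F)^{-2}.
\]
\end{lem}

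\begin{proof}
Some $f\in F$ satisfies $\PP(\|h_Z-f\|_\infty\le\eps)\ge1/(2\#F)$. If $Z'$ is an independent
copy of $Z$, then $\|h_Z-h_{Z'}\|_\infty\le2\eps$ with probability at least $(2\#F)^{-2}$.
Since $Z-Z'$ is distributed as $\sqrt2Z$, the set $E=\{y:\|h_y\|_\infty\le2\eps\}$ satisfies
$\PP(Z\in E)\ge(2\#F)^{-2}$. This set is symmetric, so the formula for the normal density gives
\[
\PP(Z-z\in E)=e^{-|z|_2^2/2}\,\EE\bigl[\cosh\langle z,Z\rangle\,1_E(Z)\bigr]
\ge e^{-|z|_2^2/2}\,\PP(Z\in E).\qedhere
\]
\end{proof}

It remains to find an $h_z$ close to $w_0$. We first approximate by a convolution. The proof
of the following lemma is in the Appendix.

\begin{lem}\label{lem:conv}
For $f\in C^\alpha(\RR^d)$ and $\sigma>0$ there is a continuous function $u$ on $\RR^d$ with
$\|u\|_\infty\lesssim1$ and $\|p_\sigma*u-f\|_\infty\lesssim\sigma^\alpha$. The constants
depend only on $f$, $\alpha$ and $p$.
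\end{lem}

\begin{lem}\label{lem:approx}
For all $m\in\NN$ and $\sigma>0$ there is a $z\in\RR^{m^d}$ with $|z|_2\lesssim1$ and
\[
\sup_{x\in\XX}|h_z(x)-w_0(x)|\lesssim\sigma^\alpha+\sigma^{-d-1}/m .
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:conv} to an extension $f\in C^\alpha(\RR^d)$ of $w_0$. Let
$Q_k=k/m-[0,1/m)^d$ and $z_k=m^{d/2}\int_{Q_k}u$. Then $|z|_2\le\|u\|_\infty$ and
\[
h_z(x)-(p_\sigma*u)(x)=\sum_k\int_{Q_k}\bigl(p_\sigma(x-k/m)-p_\sigma(x-y)\bigr)u(y)\,dy
-\int_{y\notin[0,1]^d}p_\sigma(x-y)u(y)\,dy .
\]
The sum is at most $\|u\|_\infty A\sigma^{-d-1}/m$ in absolute value. For $x\in\XX$, the last
integral involves only points with $|x-y|\ge\tau=a\wedge(1-b)$. It is therefore bounded by
$\|u\|_\infty(\sigma/\tau)^\alpha\int|y|^\alpha|p(y)|\,dy$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Throughout, $n$ is large. Note that $n\eps_n^2$ lies between $n^c$ and $n^{1-c}$ for some $c>0$.

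\subsubsection{Condition \eqref{eq:mass}}

Let $m=n^{d+2}$ and $\rho=c_1\eps_n^{1/\alpha}$ for a small constant $c_1>0$. Then
$1/n\le\rho\le1/2$, and $\sigma^{-d-1}/m\le1/n$ for $\sigma\ge\rho$. If $c_1$ is small enough,
Lemma~\ref{lem:approx} gives for each $\sigma\in[\rho,2\rho]$ a vector $z$ with
$|z|_2\lesssim1$ and $\sup_\XX|h_z-w_0|\le\eps_n/2$. Apply Lemmas~\ref{lem:net}
and~\ref{lem:ball} with $R=\rho$, $\eps=\eps_n/4$ and $t=\lceil\log^2n\rceil$. Uniformly in
$\sigma\in[\rho,2\rho]$, they give
\[
-\log\PP\Bigl(\sup_\XX|W^{m,\sigma}-w_0|\le\eps_n\Bigr)\lesssim H(\rho,\eps_n/4,t).
\]
By the assumptions on $M$ and $\Sigma$,
\[
-\log\PP(M=m,\ \rho\le\Sigma\le2\rho)\lesssim\log n+\rho^{-d_\gamma}\log^rn .
\]
Since $H\ge\log n$, conditioning on $M$ and $\Sigma$ yields
\begin{equation}\label{eq:cost}
-\log\PP\Bigl(\sup_\XX|W-w_0|\le\eps_n\Bigr)\lesssim
\eps_n^{-d_\gamma/\alpha}\log^rn+H(\rho,\eps_n/4,t).
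\end{equation}

If $\gamma=\infty$, the right side is
$\lesssim\eps_n^{-d/\alpha}\log^{r\vee(1+d)}n=n\eps_n^2$. This proves \eqref{eq:mass}.

If $\gamma<\infty$, put $x_n=\eps_n^{-1-(d+\gamma)/\alpha}$. Then
\[
n\eps_n^2=\eps_n^{-d_\gamma/\alpha-2\delta_\gamma}=x_n^{2\delta_\gamma},\qquad
H(\rho,\eps_n/4,t)\lesssim x_n^{d/\gamma}\log^{1+d/\gamma}n .
\]
As $2\delta_\gamma>d/\gamma>0$, both terms on the right of \eqref{eq:cost} are
$o(n\eps_n^2)$. So \eqref{eq:mass} holds with $K=1$.

\subsubsection{Construction of the sets $B_n$ and condition \eqref{eq:rest}}

For small $\sigma$, \eqref{eq:g} gives
$g(\sigma)\le\exp(-\frac12D_4\sigma^{-d_\gamma}\log^r(1/\sigma))$, and this bound increases
with $\sigma$. Hence, for small $R$,
\begin{equation}\label{eq:tail}
\PP(\Sigma<R)\le\exp\bigl(-\tfrac12D_4R^{-d_\gamma}\log^r(1/R)\bigr).
\end{equation}
Now let $t=\lceil Cn\eps_n^2\rceil+2$, and define $R$ by
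\[
R^{-d_\gamma}=Lt/\log^rn
\]
for a constant $L\ge1$. For large $n$ we have $1/n\le R\le n^{-c_2}$, with $c_2>0$ independent
of $L$. By \eqref{eq:tail} we can therefore fix $L$ so that $\PP(\Sigma<R)\le e^{-t}$.

Set $\teps_n=\beps_n$ if $\gamma=\infty$. Let $F$ be the set given by Lemma~\ref{lem:net} for
these $R$ and $t$ and for $\eps=\teps_n/3$, and define the closed set
\[
B_n=\bigl\{f\in C([0,1]^d):\dist(f,F)\le\teps_n/3\bigr\}.
\]
The same $F$ serves for all $m$ and all $\sigma\ge R$. Conditioning on $M$ and $\Sigma$ thus gives
\[
\PP(W\notin B_n)\le\PP(\Sigma<R)+2e^{-t}\le3e^{-t}\le e^{-Cn\eps_n^2}.
\]

\subsubsection{Entropy condition}

The set $B_n$ is a union of $\#F$ sets of diameter less than $\teps_n$, so
\[
\log N(\teps_n,B_n,\|\cdot\|_\infty)\le\log\#F\lesssim H(R,\teps_n/3,t).
\]
If $\gamma=\infty$, the right side is
$R^{-d}\log^{1+d}n\lesssim n\eps_n^2\log^{1+d-r}n\le n\beps_n^2$, which is \eqref{eq:entropy}.

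If $\gamma<\infty$, then $d(d+\gamma)/\gamma=d_\gamma(1-d/(2\gamma))$ and
$R^{-d_\gamma}\lesssim t$. Hence $(\sqrt t\,R^{-d-\gamma})^{d/\gamma}\lesssim t$, and
\[
H(R,\teps_n/3,t)\lesssim n\eps_n^2\,\teps_n^{\,-d/\gamma}\log n=n\teps_n^{\,2}.
\]
This proves \eqref{eq:entropy} with $\teps_n$ in place of $\beps_n$. Finally,
$\beps_n=(\eps_n^{2-d\delta_\gamma/\gamma})^{\gamma/(2\gamma+d)}\ge\teps_n$ for large $n$, so
\eqref{eq:entropy} holds for $\beps_n$ as well. \qed

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Let $Uf=f-p_\sigma*f$. Since $\int p=1$,
\[
Uf(x)=\int p(y)\bigl(f(x)-f(x-\sigma y)\bigr)\,dy .
\]
The operator $U$ has norm at most $1+\int|p|$ for $\|\cdot\|_\infty$, maps $C^\alpha(\RR^d)$
into itself and commutes with partial derivatives. We claim that
$\|U^\nu f\|_\infty\lesssim\sigma^\alpha$ for $\nu=\lceil\alpha\rceil$. For $\alpha\le1$ this
follows from the display and the H\"older condition. For $\alpha>1$, the display, the mean value
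theorem and induction on $\nu$ give
\[
\|U^\nu f\|_\infty\lesssim\sigma\max_i\|U^{\nu-1}\partial_if\|_\infty
\lesssim\sigma\cdot\sigma^{\alpha-1}.
\]
Now take $u=f+Uf+\dots+U^{\nu-1}f$. Then $\|u\|_\infty\lesssim\|f\|_\infty$ and
$p_\sigma*u=u-Uu=f-U^\nu f$.
\end{proof}

\begin{proof}[Proof that $K=1$ can fail when $\gamma=\infty$]
This example plays no part in the proof of the theorem. Take $d=1$, $r=2$ and $\alpha=1/2$, so that
$\eps_n=n^{-1/4}\log^{1/2}n$ and $n\eps_n^2=\eps_n^{-2}\log^2n$. Let $p$ be a real Schwartz
function with integral $1$ and Fourier transform supported in $[-1,1]$. Then $p\in\PPP_\infty$.
For a constant $L$, let $w_0$ be the Weierstrass function
$L\sum_{j\ge0}2^{-j/2}\cos(2^jx)$, which lies in $C^{1/2}(\XX)$.

Let $\lambda$ be the largest power of $2$ with $L\lambda^{-1/2}\ge8\eps_n$. Fix a smooth
probability density $\chi$ supported in $\XX$, and put $J(f)=\int f(x)\chi(x)e^{-i\lambda x}\,dx$,
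so that $|J(f)|\le\sup_\XX|f|$. The Fourier transform of $\chi$ decays faster than any power.
Consequently,
\[
J(w_0)=\tfrac12L\lambda^{-1/2}+O(\lambda^{-2}),\qquad
\sup_{\sigma\ge2/\lambda,\ y\in\RR}|J(p_\sigma(\cdot-y))|=O(\lambda^{-2}),
\]
where the second estimate holds because these kernels have spectrum in $[-\lambda/2,\lambda/2]$.

By the first estimate, $\sup_\XX|W-w_0|\le\eps_n$ forces $|J(W)|\ge2\eps_n$ for large $n$. By
the second, given $M$ and $\Sigma\ge2/\lambda$, the real and imaginary parts of $J(W)$ are
centered normal with standard deviation $O(\eps_n^4)$. The conditional probability that
$|J(W)|\ge2\eps_n$ is then at most $e^{-n}$. Since $\lambda\ge L^2/(128\eps_n^2)$,
inequality \eqref{eq:tail} gives, for large $n$,
\[
\PP\Bigl(\sup_\XX|W-w_0|\le\eps_n\Bigr)\le e^{-n}+\PP(\Sigma<2/\lambda)
\le e^{-n}+e^{-c_3L^2n\eps_n^2},
\]
with $c_3>0$ independent of $L$. If $c_3L^2>1$, this is eventually smaller than $e^{-n\eps_n^2}$.
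\end{proof}

\end{document}
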